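# Normalizable bound states in the continuum in a flat band system: exact criterion, existence and lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a one-dimensional spin-1 flat band system, with a potential $V$ acting on one spin component, has a bound state in the continuum (BIC) of energy $E$. A simple crossing $V=2E$ cannot confine a state. In particular, the states proposed earlier for Coulomb and exponential potentials are not normalizable eigenstates, and these potentials have no BIC. Confinement is possible where $V$ touches $2E$ tangentially. For potentials with contacts of finite order we obtain a necessary and sufficient condition, with a sharp bound on the curvature. A smooth double hump with equal maxima and a dip below half height has BIC at infinitely many strengths, and one such family is solved exactly. The known necessary condition $\max|V|>2m$, where $m$ is the gap, is sufficient up to an arbitrarily small continuous perturbation, which can even create a dense set of BIC. Finally, under any potential perturbation of size $\delta$, the double-hump states with quadratic maxima survive for times $\delta^{-\gamma}$. The exponent $\gamma$ grows without bound with the excitation number, whereas the golden rule gives $\gamma=2$.

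## Introduction

A normalizable eigenstate whose energy lies inside the continuous spectrum is called a bound state in the continuum (BIC). The first examples were found by choosing a wave function and solving for the potential [1,2]. Interference between resonances supplies another mechanism [3], and slowly decaying oscillating potentials can produce a dense set of such energies [4,5]. These states are fragile. A perturbation of size $\delta$ generically removes a BIC and leaves a state whose golden rule lifetime is of order $\delta^{-2}$ [6,7].

Flat bands offer further possibilities. In the one-dimensional spin-1 Dirac model, bound states in the gaps have been studied for rectangular and Coulomb potentials [8–10]. Zhang [11] considered the continuum of this model for a potential $V$ acting on one spin component, called a potential of type III. He observed that the effective Schrödinger potential diverges where $V=2E$, and proposed that these *self-sustained barriers* confine BIC. He calculated levels for Coulomb and exponential potentials by imposing zero boundary values at the barriers. He also gave the necessary condition $\max|V|>2m$, but no sufficient one.

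Equations with a pole that moves with the energy also arise for block operator matrices on a finite interval. Under suitable assumptions these have at most finitely many embedded eigenvalues [12], which in general become resonances when perturbed [13,14].

In this work, we start from the self-adjoint three-component Hamiltonian and find out which self-sustained barriers confine. The barriers of Ref. [11] do not (Theorem 1), but tangential ones can, and we give the exact criterion (Theorem 2). We then prove that BIC exist for a whole class of double-hump potentials (Theorem 3), and establish a converse to Zhang's necessary condition (Theorem 4). Last, we show that the barriers protect these states far beyond the golden rule time (Theorem 5).

## Results

### The model Hamiltonian and its domain

With $\hbar=v_F=1$ and $m>0$, the model of Ref. [11] is

$$H=-iS_x\partial_x+mS_z+V(x)|1\rangle\langle1| ,$$

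where $S_x,S_z$ are the spin-1 matrices. For $\Psi=(\psi_1,\psi_2,\psi_3)^T$ put $u=(\psi_1+\psi_3)/\sqrt2$. Then

$$H\Psi=\Big(-\tfrac{i}{\sqrt2}\psi_2'+(m+V)\psi_1,\;\; -iu',\;\; -\tfrac{i}{\sqrt2}\psi_2'-m\psi_3\Big)^T. \tag{1}$$

The potential is real, measurable and finite almost everywhere. We assume the following tail condition.

**(T)** For large $|x|$, $V=V_1+V_2$, where both terms tend to zero, $V_2$ is absolutely continuous, and $V_1$ and $V_2'$ are integrable.

This includes Coulomb, power-law, exponential and compactly supported potentials. Since $V\to0$, the free bands $|E|\ge m$ belong to the essential spectrum. A BIC is an $L^2$ eigenvector with $|E|>m$. We write $W^{k,2}$ for the functions with $k$ derivatives in $L^2$.

**Lemma 1.** *$H$ is self-adjoint on*

$$\mathcal D=\{\Psi\in L^2:\ u,\psi_2\in W^{1,2}(\mathbb R),\ V\psi_1\in L^2\}.$$

*It is the only self-adjoint extension of its restriction $H_c$ to the span of the vectors $(0,f_2,f_3)^T$ with $f_j\in C_c^\infty$, and $(f,0,-f)^T$ with $f,Vf\in L^2$.*

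*Proof.* Integration by parts shows that $H$ is symmetric, and $H_c$ is densely defined. Let $\Psi$ lie in the domain of $H_c^*$. Testing against $(0,f_2,0)^T$ gives $u'\in L^2$. Testing against $(0,0,f_3)^T$ gives $\psi_2'\in L^2$. Testing against $(f,0,-f)^T$ gives $V\psi_1\in L^2$. Hence $H_c^*\subset H\subset H^*\subset H_c^*$. ∎

Thus $u$ and $\psi_2$ are continuous, as in the matching conditions used for steps in Ref. [10]. Ref. [9] interprets boundary conditions at the points $V=2E$ as a choice of self-adjoint extension. Lemma 1 shows that the Hamiltonian (1) leaves no such choice.

### Bound states in the continuum for a potential of type III

Fix $|E|>m$ and define

$$h=E+m,\qquad p=Eh>0,\qquad D(x)=1-\frac{V(x)}{2E},\qquad Q=\frac{h^2}{D}.$$

The second and third components of $H\Psi=E\Psi$ hold exactly when $u\in W^{2,2}$ and $\Psi=\Psi_E[u]$, where

$$\Psi_E[u]=\Big(\frac{u''+2pu}{\sqrt2\,p},\;\; -\frac{iu'}{E},\;\; -\frac{u''}{\sqrt2\,p}\Big)^T. \tag{2}$$

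The norm of $\Psi_E[u]$ is equivalent to the $W^{2,2}$ norm of $u$. Substitution into Eq. (1) gives

$$(H-E)\Psi_E[u]=\frac{\sqrt2}{h}\Big(h^2u-D\,(u''+2pu),\;0,\;0\Big)^T. \tag{3}$$

If the right side vanishes, then $V\psi_1\in L^2$ automatically. Therefore **the BIC of energy $E$ are exactly the states $\Psi_E[u]$ with**

$$0\ne u\in W^{2,2}(\mathbb R),\qquad D\,(u''+2pu)=h^2u\quad\text{a.e.} \tag{4}$$

Where $D\neq0$, this reads

$$-u''+Qu=2pu, \tag{5}$$

which is the effective equation of Ref. [11]. The additional requirement $u''\in L^2(\mathbb R)$ decides which of its solutions are bound states.

#### Coulomb and exponential potentials

**Theorem 1.** *Every BIC has compact support. Let $[a,b]$ be the smallest interval containing the support. Then, both for $x=a+t$ and for $x=b-t$,*

$$\operatorname*{ess\,liminf}_{t\to0^+}\frac{|2E-V(x)|}{t^2}\le\frac83\,|E|\,(E+m)^2. \tag{6}$$

*Proof.* For large $|x|$ write $2p-Q=k^2+\omega$, with

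$$k^2=2p-\frac{h^2}{1-V_2/2E}\longrightarrow E^2-m^2>0.$$

By (T), both $(k^2)'$ and $\omega$ are integrable there. The function $N=|u'|^2+k^2|u|^2$ satisfies

$$|N'|\le\big(|(k^2)'|/k^2+|\omega|/k\big)N .$$

On each tail, $N$ is therefore either zero or bounded below by a positive constant. It is integrable, so it is zero.

Since $u\in C^1$, we have $u=u'=0$ at $a$. Regarding $u$ as a function of $t$,

$$\frac{u(t)}{t^2}=\int_0^1(1-\xi)\,u''(\xi t)\,d\xi .$$

Minkowski's inequality and $\int_0^1(1-\xi)\xi^{-1/2}d\xi=4/3$ give the classical Rellich inequality $\|u/t^2\|\le\frac43\|u''\|$ in $L^2(0,\epsilon)$.

If Eq. (6) fails, then $|Q|\le c/t^2$ near $a$ for some $c<3/4$. Equation (5) gives

$$\|u''\|\le\tfrac43\,(c+2p\epsilon^2)\,\|u''\|. \tag{7}$$

For small $\epsilon$ this forces $u=0$ on $(a,a+\epsilon)$, contrary to the definition of $a$. The same argument applies at $b$. ∎

The constant $8/3$ is optimal, as the solvable example below shows. The theorem has three immediate consequences.

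- A BIC requires $\operatorname{ess\,sup}|V|\ge2|E|>2m$. This proves Zhang's necessary condition under (T).
- If $V\in C^1$, a BIC requires two distinct critical points with the same value $2E$.
- The potentials $\alpha/|x|^{\varrho}$ with $\varrho>0$, and $V_0e^{-\beta|x|}$ with $\beta>0$, **have no BIC at any strength**. Wherever they equal $2E$, their one-sided slopes are nonzero.

The functions in Ref. [11] vanish linearly at $\pm x_0$ and are set to zero outside $[-x_0,x_0]$. Hence $u'$ jumps, and Eq. (2) puts Dirac delta functions into $\psi_1$ and $\psi_3$. With these terms the state is not normalizable, like a van Kampen mode in a plasma [15]. Without them it does not solve $H\Psi=E\Psi$.

#### A necessary and sufficient condition

Call $x_0$ a *contact* if $|D|$ is not essentially bounded below by a positive constant near $x_0$. We say that $V$ is *regular at $E$* if there are finitely many contacts and each side of each contact has one of the following forms, with $t=|x-x_0|$:

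- order $0$: $|D|$ is bounded below by a positive constant;
- integer order $q\ge1$: $D=t^qg(t)$, with $g\in C^2[0,\epsilon]$ and $\kappa=g(0)\ne0$.

For example, a smooth $V$ is regular at $E$ unless $V-2E$ has a zero of infinite order. We call a side a **wall** if

$$q\ge3,\ \ \kappa>0,\qquad\text{or}\qquad q=2,\ \ 0<\kappa<\tfrac43h^2. \tag{8}$$

At a nondegenerate maximum of $V/E$, the second case means $|V''|<\frac{16}{3}|E|(E+m)^2$.

**Lemma 2.** *Consider the solutions of Eq. (5) in $W^{2,2}(0,\epsilon)$ on one side of a contact.*

1. *For order $0$, there is exactly one for each pair $u(0),u'(0)$.*
2. *For order $1$, they all have $u(0)=0$, and there is exactly one for each $u'(0)$.*
3. *For order $q\ge2$, they all have $u(0)=u'(0)=0$. A nonzero one exists if and only if the side is a wall. This decaying solution is unique up to a factor, and all solutions independent of it are unbounded. For $q=2$ it behaves as $t^s$, where*

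$$s=\tfrac12+\sqrt{\tfrac14+h^2/\kappa}>\tfrac32 . \tag{9}$$

The simple pole in part 2 is the kind of singularity studied in Refs. [12–14].

*Proof.* Part 1 holds because $Q$ is bounded. For $q\geq1$, a solution belongs to $W^{2,2}$ exactly when $Qu\in L^2$. As $u$ is then $C^1$, this forces $u(0)=0$, and also $u'(0)=0$ if $q\ge2$.

For $q=1$, the function $z=u/t$ obeys

$$z(t)=u'(0)+\int_0^t(1-\xi/t)\,\xi\,[Q(\xi)-2p]\,z(\xi)\,d\xi .$$

This Volterra equation has a bounded kernel, so it has a unique bounded solution. The corresponding $u''$ is bounded, which proves part 2.

For part 3 we use the Liouville–Green theorem [16, Ch. 6]. Let $F_0$ be real, $C^2$ and nonvanishing on $(0,\epsilon]$, with $\int_0^\epsilon|F_0|^{1/2}=\infty$. Let $F_1$ be continuous, and suppose that

$$|F_0|^{-1/4}\big(|F_0|^{-1/4}\big)''-F_1|F_0|^{-1/2} \tag{10}$$

is integrable. Then $u''=(F_0+F_1)u$ has two solutions

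$$u_\pm=|F_0|^{-1/4}\exp\Big(\pm\int_t^\epsilon F_0^{1/2}\Big)\,(1+o(1)),\qquad t\to0 .$$

For $q\ge3$, take $F_0=Q$ and $F_1=-2p$. Expression (10) is $O(t^{q/2-2})$, which is integrable. If $\kappa>0$, one solution decays faster than every power and the other blows up.

For $q=2$, put $c=h^2/\kappa$. The case $c=-1/4$ has no nonzero solution in $W^{2,2}$, by Eq. (7). Otherwise take $F_0=(c+\frac14)/t^2$. Then $F_1=-1/(4t^2)+O(1/t)$, and expression (10) is bounded. If $c>-1/4$, the solutions behave as $t^{1/2\pm\sqrt{c+1/4}}$. The condition $u/t^2\in L^2$ holds only for the upper sign, and then exactly when $c>3/4$.

In all remaining cases $F_0<0$. With $\theta=\int_t^\epsilon|F_0|^{1/2}\to\infty$, every nonzero solution satisfies

$$\int|Qu|^2dt\ \ge\ \text{const}\int|F_0|\,\big|c_+e^{i\theta}+c_-e^{-i\theta}+o(1)\big|^2d\theta=\infty .\qquad∎$$

Call a contact *hard* if at least one of its sides has order $q\ge2$. The hard contacts cut the line into intervals. A bounded interval $(a,b)$ among these is a *cavity* if both of its ends, seen from inside, are walls.

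Start from the decaying solution at $a$ and continue it to the right. The cavity is *resonant* if:

1. this solution vanishes at each interior contact, so that Lemma 2 continues it uniquely as a $C^1$ function; and
2. it arrives at $b$ as a multiple of the decaying solution there.

**Theorem 2.** *Let $V$ be regular at $E$, with $|E|>m$. A BIC of energy $E$ exists if and only if there is a resonant cavity. The multiplicity of $E$ equals the number of resonant cavities.*

*Proof.* The solution in a resonant cavity has $u=u'=0$ at both ends. Extended by zero, it satisfies Eq. (4). Different cavities are disjoint and give orthogonal states.

Conversely, let $u$ satisfy Eq. (4). By Lemma 2 and continuity, $u=u'=0$ at every hard contact. So $u$ is a sum of solutions of Eq. (4), each supported in one of the intervals.

Within an interval, parts 1 and 2 of the lemma show that a solution vanishing on a subinterval vanishes identically. The unbounded intervals therefore contribute nothing, by Theorem 1. A nonzero piece on a bounded interval is nontrivial near both ends, so both ends are walls. It is a multiple of the decaying solution at each end, and it vanishes at the interior contacts. The cavity is thus resonant, and the piece is unique up to a factor. ∎

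By Eq. (4), a BIC supported in $[a,b]$ is unaffected by any change of $V$ outside $[a,b]$, however large.

#### A general double-hump potential

Let $V=\lambda G$, where $G$ satisfies (T), is continuous on $[a,b]$, and obeys $G<1$ on $(a,b)$. At each end, seen from inside, assume that $1-G=t^qg(t)$, with an integer $q\ge2$, $g\in C^2$ and $g(0)>0$. We consider BIC of energy $E=\lambda/2$ supported in $[a,b]$. At this energy $D=1-G$ does not depend on $\lambda$.

**Theorem 3.** *If $\min_{[a,b]}G\ge\frac12$, no such BIC exists for $\lambda>0$.*

*If $\min_{[a,b]}G<\frac12$, then for every sufficiently large $n$ there is exactly one $\lambda>0$, and at least one $\lambda<0$, having such a BIC whose function $u$ has $n$ zeros in $(a,b)$. For either sign these strengths obey*

$$|\lambda_n|\sim\frac{2\pi n}{I}\quad(n\to\infty),\qquad I=\int_a^b\sqrt{\frac{(1-2G)_+}{1-G}}\;dx. \tag{11}$$

*Proof.* For a BIC, Eq. (5) gives

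$$\int\big(|u'|^2+h^2|u|^2/D\big)=2Eh\int|u|^2 .$$

If $D\le\frac12$, this implies $h^2<Eh$, which is impossible for $E>0$.

Now let $\min G<\frac12$. Consider $-h^{-2}\partial_x^2+1/D$, defined by its quadratic form on $\{u\in W_0^{1,2}(a,b):u/\sqrt D\in L^2\}$. Its resolvent is compact. By Sturm's oscillation theorem its eigenvalues $M_0(h)<M_1(h)<\cdots$ are simple, and the $n$-th eigenfunction has $n$ zeros [17].

For large $|h|$, both ends are walls by Eq. (8). The eigenfunctions are bounded, so by Lemma 2 they are the decaying solutions at both ends. Conversely, every BIC supported in $[a,b]$ gives an eigenfunction of this operator. The resonance condition is therefore

$$M_n(h)=2p/h^2=2-2m/h. \tag{12}$$

The min–max principle gives, for $0<|h_1|<|h_2|$,

$$M_n(h_2)\le M_n(h_1)\le\frac{h_2^2}{h_1^2}M_n(h_2),\qquad M_n(h)\ge\frac{(n+1)^2\pi^2}{h^2(b-a)^2}. \tag{13}$$

So $M_n$ is continuous and nonincreasing in $|h|$, and it diverges at least as fast as $h^{-2}$ at $h=0$. Trial functions supported near a minimum of $1/D$ show that $M_n\to\min(1/D)<2$ as $|h|\to\infty$.

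Equation (12) thus has a root of each sign for every $n$. The positive root is unique, because the right side increases strictly for $h>0$. By Eq. (13), all roots satisfy $|h|\to\infty$ as $n\to\infty$. For large $n$ they therefore give $|E|>m$ and two walls.

Finally, Dirichlet–Neumann bracketing [18, Sec. XIII.15] gives, for fixed $\mu$ and $|h|\to\infty$,

$$\#\{j:M_j(h)\le\mu\}=\frac{|h|}{\pi}\Big[\int_a^b(\mu-1/D)_+^{1/2}dx+o(1)\Big].$$

Neighbourhoods of the ends in which $1/D>\mu$ contribute nothing to this count. Take $\mu=2\pm\epsilon$, use Eq. (12), and let $\epsilon\to0$. This gives $n\sim|h|I/\pi$. Since $\lambda=2(h-m)$, Eq. (11) follows. ∎

After normalization, the theorem covers every even real-analytic shape satisfying (T) whose maximum is positive and exceeds twice its value at the origin. An example is a pair of softened Coulomb centres,

$$[(x-d)^2+1]^{-1/2}+[(x+d)^2+1]^{-1/2},\qquad d\ge4 .$$

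Only the overall strength has to be tuned.

#### An exactly solvable potential

Take

$$V=V_0\sin^2\beta x\qquad\text{for } |x|\le\pi/(2\beta),$$

with any continuation satisfying (T). At $E=V_0/2$ we have $D=\cos^2\beta x$, and Eq. (5) is the Pöschl–Teller equation [19]. Define $s>1$ by $h^2=\beta^2s(s-1)$. The bounded solutions that decay at both ends are

$$u_n=\cos^s(\beta x)\,C_n^{(s)}(\sin\beta x),\qquad n=0,1,2,\dots,$$

where $C_n^{(s)}$ is a Gegenbauer polynomial. They have $2p=\beta^2(s+n)^2$. Hence this interval carries a BIC exactly when

$$2E(E+m)=\beta^2(s+n)^2,\qquad s>\tfrac32. \tag{14}$$

For $h>0$, the first condition has exactly one root for each $n\ge0$, by the proof of Theorem 3. It implies $2h(h-m)>h^2$, so $E>m$. It also implies

$$(s+n)^2<2s(s-1), \tag{15}$$

so $s>2$. Every $n\geq0$ therefore gives a BIC.

For example, take $V_0=6m$, $\beta=\sqrt{8/3}\,m$ and $E=3m$. The state is

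$$\Psi=\big(2\cos\beta x,\;\; 2\sqrt3\,i\cos^2\!\beta x\,\sin\beta x,\;\; 3\cos^3\!\beta x-2\cos\beta x\big)^T$$

for $|x|\le\pi/(2\beta)$, and zero elsewhere. It is continuous, and it can be checked directly in Eq. (1).

Eliminating $\beta$ from Eq. (14) gives

$$\frac{s(s-1)}{(s+n)^2}=\frac{E+m}{2E}. \tag{16}$$

For $n=0$ this means $s=2E/(E-m)$, which decreases to $3/2$ as $E$ increases to $-3m$. The left side of Eq. (6) equals $2|E|h^2/[s(s-1)]$ in this example. So the constant $8/3$ cannot be lowered.

For any $|E|>m$, the right side of Eq. (16) lies in $(0,1)$. The left side increases from $0$ to $1$ on $s>1$, and the root exceeds $3/2$ for large $n$. Thus every energy in the continuum can be realized.

Given finitely many distinct energies $E_j$, place their cavities side by side with gaps between them. Continue each potential smoothly to zero, with $V'\ne0$ outside the cavities wherever $V\ne0$. The only nonzero critical values are the numbers $2E_j$, so Theorem 1 excludes other BIC energies. Hence **every finite set in $|E|>m$ is exactly the set of BIC energies of some smooth compactly supported potential.**

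### A converse to the condition $\max|V|>2m$

Without smoothness, cavities can be arbitrarily short and shallow.

**Theorem 4.** *Let $V$ be continuous on $J=[x_-,x_+]$. Let $\{E_j\}$ be any finite or countable set with $|E_j|>m$ and each $2E_j$ strictly between $V(x_-)$ and $V(x_+)$. For every $\epsilon>0$ there is a continuous $U$, supported in $J$ with $\sup|U|\le\epsilon$, such that $V+U$ has a BIC at every $E_j$.*

*Proof.* We first build one cell, choosing the wave function before the potential as in Refs. [1,2]. For $|y|\le2$ put

$$\rho(y)=\frac{\operatorname{sgn}(|y|-1)}{\big||y|-1\big|^{1/3}},\qquad \eta(y)=\int_{|y|}^2(\xi-|y|)\,\rho(\xi)\,d\xi ,$$

and set $\eta=0$ elsewhere. We have $\rho\in L^2$, $|\rho|\ge1$ and $\int_0^2\rho=0$. It follows that $\eta\in W^{2,2}(\mathbb R)$, that $\eta''=\rho$ on $(-2,2)$, and that $0\le\eta\le\eta(0)=6/5$.

Let $y=(x-x_0)/\ell$, with $p\ell^2\le5/24$. Then $u=\eta(y)$ solves Eq. (4), provided that on the cell $|y|\le2$

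$$V=2E(1-D),\qquad D=\frac{h^2\ell^2\,\eta(y)}{\rho(y)+2p\ell^2\eta(y)} .$$

The denominator has modulus at least $1/2$. Thus $D$ is continuous, vanishes at $y=\pm1,\pm2$, and obeys $|D|\le\frac{12}5h^2\ell^2$. The cell potential equals $2E$ at both ends and is $2E+O(\ell^2)$ throughout.

Now start from $V^{(0)}=V$ and proceed by induction. Suppose that $V^{(j-1)}$ is continuous on $J$, agrees with $V$ at $x_\pm$, and contains $j-1$ disjoint closed cells in the interior of $J$. It takes equal values at the two ends of each cell. By the intermediate value theorem, it therefore takes the value $2E_j$ at a point outside the interiors of the cells.

So there is a closed interval inside $(x_-,x_+)$, disjoint from the cells, on which $|V^{(j-1)}-2E_j|<2^{-j-1}\epsilon$. In its interior, insert a cell for $E_j$ so short that its potential obeys the same bound. On the rest of that interval, join it to $V^{(j-1)}$ by continuous convex combinations of $2E_j$ and $V^{(j-1)}$.

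The result satisfies $\sup|V^{(j)}-V^{(j-1)}|\le2^{-j}\epsilon$. The corrections converge uniformly, and no cell is changed after its insertion. ∎

**Corollary.** *Among continuous potentials satisfying (T), the uniform closure of the set having a BIC is exactly $\{V:\max|V|\ge2m\}$.*

*Proof.* One inclusion follows from Theorem 1. If $\max|V|>2m$, Theorem 4 applies because $V\to0$. If $\max|V|=2m$, first multiply $V$ by $1+\epsilon$. ∎

The set $\{E_j\}$ may be dense in an interval. In contrast with the constructions of Refs. [4,5], no slowly decaying tail is needed, and the whole potential may be compactly supported. The Coulomb potential itself has no BIC, but arbitrarily small continuous changes give it a dense set in an energy interval.

### Lifetime under a perturbation

For smooth potentials, exact BIC require tuning. We now bound how quickly they can decay when that tuning is lost.

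Let $D$ be continuous on $[a,b]$ and positive inside, with walls of order two at both ends. Let $\Psi=\Psi_E[u]$ be a normalized BIC supported in $[a,b]$, and let $s$ be the smaller of its two exponents (9). Write $H_U$ for the Hamiltonian with potential $V+U$, where $U$ is any real bounded measurable function.

**Theorem 5.** *For every $\gamma<(2s+1)/4$,*

$$\lim_{\delta\to0}\ \inf_{\|U\|_\infty\le\delta}\ \inf_{|\tau|\le\delta^{-\gamma}}\ \big|\langle\Psi,e^{-i\tau H_U}\Psi\rangle\big|=1. \tag{17}$$

*Proof.* Choose $\sigma\in(\frac32,s)$ with $\gamma<(2\sigma+1)/4$. Let $t$ be the distance from $x\in(a,b)$ to the nearer end. Put $r=K\sqrt\delta$ and $I_r=(a+r,b-r)$. All constants below are independent of $\delta$ and $U$.

*Step 1: the barrier persists down to distance $r$.* For $|\hat E-E|\le2\delta$, let $\hat D,\hat Q,\hat p$ be formed from $V+U$ and $\hat E$. Then $\hat D=D+O(\delta)$ on $[a,b]$, so $\hat D/D=1+O(K^{-2})$ on $I_r$.

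At each end, $t^2Q$ tends to a limit of at least $s(s-1)>\sigma(\sigma-1)$. We can therefore fix $K$ large and $t_0$ small so that, for all small $\delta$,

$$ct^2\le\hat D\le Ct^2\ \text{ on } I_r,\qquad \hat Q-2\hat p\ge\frac{\sigma(\sigma-1)}{t^2}\ \text{ for } r\le t\le t_0. \tag{18}$$

*Step 2: the error made by cutting off.* Suppose $\hat u$ solves the perturbed Eq. (5) on $I_r$, with $|\hat u|\le Ct^\sigma$ for $r\le t\le t_0$. The equation bounds $\hat u''$, and interpolation on the intervals $[t,2t]$ bounds $\hat u'$. This gives

$$|\hat u^{(k)}|\le Ct^{\sigma-k},\qquad k=0,1,2,\qquad r\le t\le t_0/2. \tag{19}$$

Let $\chi$ be smooth, zero outside $I_r$ and equal to one for $t\ge2r$, with $|\chi^{(k)}|\le Cr^{-k}$. By Eq. (3),

$$\big\|(H_U-\hat E)\Psi_{\hat E}[\chi\hat u]\big\|\le C\big\|\hat D\,(2\chi'\hat u'+\chi''\hat u)\big\|\le Cr^{\sigma+1/2}. \tag{20}$$

*Step 3: a nearby level.* First apply Eq. (20) with $U=0$, $\hat E=E$ and $\hat u=u$. Since $\sigma>3/2$, we have $\chi u\to u$ in $W^{2,2}$ and $r^{\sigma+1/2}=o(\delta)$. Restoring $U$, we obtain for small $\delta$

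$$\big\|(H_U-E)\Psi_E[\chi u]\big\|\le2\delta\,\big\|\Psi_E[\chi u]\big\| .$$

Let $H_r$ be the restriction of $H_U$ to $I_r$, with $\psi_1+\psi_3=0$ at both ends. It is self-adjoint, being a bounded symmetric perturbation of the direct sum of a two-component Dirac operator and zero. Its domain contains $\Psi_E[\chi u]$, so it has a spectral point $\hat E$ with $|\hat E-E|\le2\delta$.

This point is an eigenvalue. Indeed, $\hat D$ is bounded below on $I_r$, so the difference of the first and third components of $(H_r-\hat E)\Phi=F$ determines the first component of $\Phi$ algebraically. What remains is a two-component first-order system with bounded coefficients and two boundary conditions. It has a bounded solution operator unless the homogeneous problem has a nonzero solution.

Let $\Psi_{\hat E}[\hat u]$ be the normalized eigenvector, with $\hat u$ real. By Eq. (2), $\hat u$ is uniformly bounded in $W^{2,2}(I_r)$, and hence $|\hat u|\le C$. By Eq. (18), $t^\sigma$ is a supersolution on $[r,t_0]$, where $\hat Q-2\hat p>0$. Since $\hat u=0$ at $t=r$, the maximum principle gives $|\hat u|\le Ct^\sigma$. Equations (19) and (20) therefore hold for $\hat u$.

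*Step 4: comparison with $\Psi$.* Take any sequence $\delta\to0$, with any admissible perturbations. By compactness and Eq. (5), a subsequence of $\hat u$ converges in $W^{2,2}$ on compact subintervals to a solution of the unperturbed equation. The limit is $O(t^\sigma)$, so it is a multiple of $u$ by Lemma 2.

By Eq. (19), the region $t<t_1$ contributes at most $Ct_1^{\sigma-3/2}$ to the $W^{2,2}$ norms of $\hat u$ and $\chi\hat u$. No norm is therefore lost at the ends. It follows that $\hat\Psi=\Psi_{\hat E}[\chi\hat u]$ tends to $\Psi$ up to a phase, uniformly in $U$.

Finally, Duhamel's formula and Eq. (20) give

$$\big\|e^{-i\tau H_U}\hat\Psi-e^{-i\tau\hat E}\hat\Psi\big\|\le C|\tau|\,\delta^{(2\sigma+1)/4}.$$

The right side tends to zero uniformly for $|\tau|\le\delta^{-\gamma}$. This proves Eq. (17). ∎

When $s>7/2$, the state outlives the golden rule time $\delta^{-2}$ for every perturbation of type III. For the solvable potential with $E>m$, Eq. (15) gives $s>2+\sqrt5$ whenever $n\ge1$. All the excited states thus have this property.

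For any double hump of Theorem 3 with quadratic maxima, Eqs. (9) and (11) show that $s$ grows linearly with $n$. Every power $\gamma$ is therefore reached by all sufficiently high states. The limit in Eq. (17) is taken for a fixed state, and we do not claim that the exponent is optimal.

## Summary

We have characterized the BIC of the one-dimensional spin-1 flat band model with a potential of type III. The simple poles produced by Coulomb and exponential potentials do not confine. For contacts of finite order, a BIC exists exactly when two tangential walls enclose a resonant cavity. At a quadratic maximum the wall condition is $|V''|<\frac{16}{3}|E|(E+m)^2$.

Double humps with equal maxima and a dip below half height have BIC at infinitely many strengths. Any finite set of continuum energies is realized by a smooth compactly supported potential. For continuous potentials, $\max|V|>2m$ is necessary, and it is sufficient up to an arbitrarily small perturbation. Quadratic walls protect their states for a time that can exceed any prescribed power of the inverse perturbation strength.
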